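\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\der}{{\rm d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Einstein's equations, Petrov types and CR embeddings]{Einstein's equations, jumps of the Petrov type and the embedding of CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill, Lewandowski and Nurowski proved that a strictly pseudoconvex 3-dimensional CR manifold is locally embeddable if it lifts to a Ricci flat spacetime of locally constant Petrov type. We extend their theorem to every value of the cosmological constant, assuming only that the shearfree congruence has locally constant multiplicity as a principal null direction. We then show that this last hypothesis cannot be removed: there is a $C^\infty$ Ricci flat spacetime with a twisting shearfree congruence of null geodesics whose CR structure is not locally embeddable. Thus the vacuum Einstein equations alone do not imply embeddability. The construction rests on tame estimates for the linearization of Kerr's reduced vacuum equations, which remain valid at simple zeros of the complex mass.
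\vskip5pt\centerline{\small\textbf{MSC classification}: 32V30, 35H10, 83C15, 83C20}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{CR structures in dimension three}
Unless stated otherwise, all objects are of class $C^\infty$ and all statements are local. A \emph{CR structure} on a 3-manifold $M$ is the span of a real 1-form $\lambda$ and a complex 1-form $\mu$ with $\lambda\wedge\mu\wedge\bar\mu\neq0$. It is \emph{strictly pseudoconvex} where $\lambda\wedge\der\lambda\ne0$. The solutions of $\der f\wedge\lambda\wedge\mu=0$ are the \emph{CR functions}. We call $M$ \emph{embeddable at} $x$ if there are CR functions $\zeta,\eta$ near $x$ with $\der\zeta\wedge\der\eta\neq0$. These realize a neighborhood of $x$ as a hypersurface in $\bbC^2$. Real analytic structures and Levi flat structures are embeddable. Smooth strictly pseudoconvex ones need not be \cite{Ni,JT}.

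If there is one CR function $\zeta$ with $\der\zeta\wedge\der\bar\zeta\neq0$, we can complete it to coordinates $(\zeta,u)\in\bbC\times\bbR$ and take
\begin{equation}\label{cr}
\mu=\der\zeta,\qquad \lambda=\der u+L\,\der\zeta+\bar L\,\der\bar\zeta,\qquad \partial=\partial_\zeta-L\partial_u .
\end{equation}
The CR functions are then the solutions of $\db f=0$. Writing a dot for $\partial_u$, we have
\begin{equation}\label{comm}
[\partial_u,\db]=-\dot{\bar L}\,\partial_u,\qquad [\db,\partial]=i\omega\,\partial_u ,
\end{equation}
where the real function $\omega$ represents the Levi form.

\subsection{Lifts and their Petrov types}
A \emph{lift} of $M$ is a Lorentzian metric
\[
g=2P^2\big[\mu\bar\mu+\lambda(\der r+W\mu+\bar W\bar\mu+H\lambda)\big]
\]
on the product $\mathcal M$ of $M$ with an interval. Here $P\neq0$ and $H$ are real functions and $W$ is complex. The curves tangent to $k=\partial_r$ form a shearfree congruence of null geodesics, which twists exactly over the strictly pseudoconvex points. Locally every such congruence arises in this way; see \cite[\S1]{HLN}.

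Suppose that $Ric(g)=\Lambda g$. By the Goldberg--Sachs theorem, the Weyl scalars in a null tetrad containing $k$ satisfy $\Psi_0=\Psi_1=0$. The \emph{multiplicity} of $k$ at $p\in\mathcal M$ is the least $n$ with $\Psi_n(p)\neq0$. It is $2$ for Petrov types $II$ and $D$, $3$ for type $III$ and $4$ for type $N$. We set it equal to $\infty$ where the Weyl tensor vanishes.

\subsection{Earlier work}
Lewandowski, Nurowski and Tafel \cite{LNT} found that Einstein's equations can force $M$ to be embeddable. The result closest to ours is due to Hill, Lewandowski and Nurowski \cite[Theorem 2.4]{HLN}: \emph{a strictly pseudoconvex $M$ with a Ricci flat lift of locally constant Petrov type is locally embeddable}. For types $II$ and $D$ they allow a cosmological constant and pure radiation. For types $III$ and $N$ their argument requires $\Lambda=0$. They regard the hypothesis on the Petrov type as technical, and leave undecided what happens where the type jumps.

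Related embeddability criteria in terms of Fefferman type metrics were obtained by Ganji and Schmalz \cite{GS} and by Taghavi-Chabert \cite{TC}. Zhang and Finley \cite{ZF} used the equations of \cite{HLN} to find solutions with $\Lambda\neq0$, and Ganji \cite{Ga} studies the converse problem of lifting embeddable structures.

For Maxwell's equations, Curry \cite{Cu} recently disproved Trautman's conjecture that a nowhere zero aligned null Maxwell field implies embeddability. In his example all CR functions have zero differential at one point. By \cite[Theorem 2.1]{HLN} it therefore has no Einstein lift. To our knowledge, no nonembeddable CR manifold with an Einstein lift was known.

\section{Embeddability and nonembeddability theorems}
Our first theorem contains \cite[Theorem 2.4]{HLN} and removes the restriction on $\Lambda$.

\begin{theorem}\label{A}
Let $M$ be a 3-dimensional CR manifold with a lift satisfying $Ric(g)=\Lambda g$, where $\Lambda$ is any real constant. Suppose that over $x\in M$ there is a point at which the congruence twists or diverges, and near which the multiplicity of $k$ is constant. Then $M$ is embeddable at $x$.
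\end{theorem}

\begin{corollary}\label{dense}
A 3-dimensional CR manifold with an Einstein lift is embeddable at every point of a dense open set.
\end{corollary}

Our main result says that the hypothesis on the multiplicity cannot be dropped. The exceptional set in the corollary can be nonempty even when $\Lambda=0$ and $M$ is strictly pseudoconvex.

\begin{theorem}\label{B}
There is a $C^\infty$ strictly pseudoconvex CR structure on a neighborhood $M$ of $0\in\bbR^3$ with the following properties.
\begin{itemize}
\item[(i)] It has a $C^\infty$ Ricci flat lift. The lift is of Petrov type $III$ over a smooth curve through $0$, and of type $II$ elsewhere.
\item[(ii)] It is embeddable at every point other than $0$, but no neighborhood of $0$ has a CR embedding in $\bbC^2$, even of class $C^3$.
\item[(iii)] Every smooth null Maxwell field aligned with the congruence vanishes on the geodesic over $0$.
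\end{itemize}
\end{theorem}

Tafel \cite{Ta} observed that Robinson's theorem on the existence of aligned null Maxwell fields can fail for smooth metrics. By (iii), it can fail in vacuum.

Theorem \ref{A} is proved in Section \ref{s3}. For Theorem \ref{B} we construct in Section \ref{s4} a family of nonembeddable structures, depending on a free complex function, on which one of the reduced vacuum equations holds identically. In Section \ref{s5} we solve the other equations within this family. The difficulty is that their linearization has as principal part the square of a Lewy operator, which is not locally solvable. We show that a lower order term containing the complex mass restores solvability.

\section{The Bianchi identities and CR functions}\label{s3}
\subsection{From a Maxwell field to a second CR function}
An aligned null Maxwell field is a closed 2-form $f\lambda\wedge\mu$ on $\mathcal M$. Being closed and annihilated by $k$, it descends to $M$. The following lemma is known \cite{Ta,Ja,HLN}.

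\begin{lemma}\label{jac}
If the structure \eqref{cr} admits a closed form $f\lambda\wedge\mu$ with $f(0)\neq0$, then it is embeddable at $0$.
\end{lemma}
\begin{proof}
Closedness means $f_{\bar\zeta}=\partial_u(\bar Lf)$. Solve $\partial_{\bar\zeta}\eta_0=(\bar Lf)|_{u=0}$ in the $\zeta$ plane and put $\eta=\eta_0+\int_0^uf\,\der u$. Then $\db\eta=0$ and $\dot\eta(0)\neq0$.
\end{proof}

\subsection{The Maxwell field of an Einstein lift}
We now prove Theorem \ref{A}. If the multiplicity is $\infty$ on an open set, then $g$ is conformally flat there, and every CR structure with a conformally flat lift is embeddable \cite[\S3.3.5]{HLN}. So let the multiplicity be a constant $n\in\{2,3,4\}$.

We use the Newman--Penrose equations \cite{NP}, \cite[Chapter 7]{ES}, in a tetrad whose vectors $D=k$ and $\delta$ annihilate $\lambda$ and $\mu$. The spin coefficients $\kappa$ and $\sigma$ vanish, and $\rho\neq0$ by hypothesis. Let $\Gamma$ be the connection form which takes the values $0,0,\rho,\tau$ on $D,\delta,\bar\delta,\Delta$. It is shown in \cite[\S3.1]{HLN} that
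\[
\Gamma=A\,\der\zeta,
\]
where $A\neq0$ and $\zeta$ is a CR function with $\der\zeta\wedge\der\bar\zeta\neq0$. That result uses only $\rho\ne0$ and the vanishing of $Ric(g)$ on the span of $D$ and $\delta$, so it holds for every $\Lambda$.

We have $D\zeta=\delta\zeta=0$, $A\bar\delta\zeta=\rho$ and $A\Delta\zeta=\tau$. The commutator relations applied to $\zeta$ give
\[
D\log\bar\delta\zeta=\rho+\bar\epsilon-\epsilon,\qquad
\delta\log\bar\delta\zeta=\bar\alpha-\beta+(\rho-\bar\rho)\tau/\rho ,
\]
and two of the Ricci identities read
\[
D\log\rho=\rho+\bar\epsilon+\epsilon,\qquad
\delta\log\rho=\bar\alpha+\beta+(\rho-\bar\rho)\tau/\rho .
\]
Subtracting, we get $D\log A=2\epsilon$ and $\delta\log A=2\beta$.

The Bianchi identities of an Einstein metric do not contain $\Lambda$. Since $\Psi_j\equiv0$ for $j<n$, they give
\begin{align*}
D\log\Psi_n&=(5-n)\rho-2(n-2)\epsilon,\\
\delta\log\Psi_n&=(5-n)\tau-2(n-2)\beta .
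\end{align*}
As in \cite{LNT,HLN} we now extract a root, putting
\[
\varphi_2=A^{-1}\big(A^{n-2}\Psi_n\big)^{1/(5-n)} .
\]
This function has no zeros, and $D\varphi_2=(\rho-2\epsilon)\varphi_2$, $\delta\varphi_2=(\tau-2\beta)\varphi_2$. These are Maxwell's equations for the aligned null field with components $(0,0,\varphi_2)$. Lemma \ref{jac} completes the proof of Theorem \ref{A}.

The multiplicity is upper semicontinuous and takes finitely many values, so it is locally constant on a dense open subset of $\mathcal M$. Theorem \ref{A} therefore applies on a dense subset of the strictly pseudoconvex part of $M$. The interior of the remaining part is Levi flat. This proves Corollary \ref{dense}.

\section{The vacuum equations on a nonembeddable CR manifold}\label{s4}
\subsection{Kerr's equations}
For a structure \eqref{cr} with $\omega\neq0$, put
\[
\sigma=\partial L,\qquad N=\dot\sigma=\partial\dot L-\dot L^2,\qquad \Sigma=\im\db L=-\omega/2 .
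\]
Given a complex function $m$ on $M$, consider the metric
\begin{equation}\label{metric}
\begin{gathered}
g=2(r^2+\Sigma^2)\mu\bar\mu-2\lambda(\der r+W\mu+\bar W\bar\mu+H\lambda),\\
W=i\partial\Sigma-(r+i\Sigma)\dot L,\qquad H=\re\Big(\frac{m}{r-i\Sigma}-\partial\dot{\bar L}\Big).
\end{gathered}
\end{equation}
After a change of the coordinate $r$ it has the form of a lift. By Kerr's reduction of the field equations, $g$ is Ricci flat if
\begin{gather}
\db m=3\dot{\bar L}m,\label{k1}\\
\im m=\im\db^2\sigma,\qquad \dot m=(\db-2\dot{\bar L})\db N,\label{k2}
\end{gather}
and $\Psi_2$ is then a nowhere zero multiple of $\bar m$. See \cite{DKS}, \cite[\S29.1]{ES}, or formulas (1.9), (1.10) and (1.11a) of \cite{Ke}. In the notation of the last two references our gauge is $P=1$, and our $m$ is their $-(m-iM)$.

By \eqref{comm} we have $\partial_u\db^2\sigma=(\db-\dot{\bar L})^2N=(\db-2\dot{\bar L})\db N-|N|^2$. So \eqref{k2} holds if and only if there is a \emph{real} function $q$ with
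\begin{equation}\label{E}
E_1:=\db^2\sigma-m+q=0,\qquad E_2:=\dot q-|N|^2=0 .
\end{equation}

\subsection{A family of nonembeddable structures}
Let $\Delta_j$, $j\geq1$, be the disjoint closed discs $|\zeta+i2^{-j}|\leq2^{-j}/10$. Fix a smooth function $B\geq0$ on $\bbC$ which vanishes outside their union and has positive integral over each of them. It vanishes to infinite order at $0$. Fractional powers of $z$ are taken on $\bbC$ cut along $i[0,\infty)$, with $-3\pi/2<\arg z<\pi/2$.

Let $U$ be a ball about the origin of $\bbC\times\bbR$. We call $w\in C^\infty(\bar U,\bbC)$ \emph{admissible} if
\[
w(0)=0,\qquad |\der w-\der u-\der\zeta|<\tfrac1{10}\quad\text{on }\bar U .
\]
For $\zeta\in\Delta_j$, the point $u+\zeta$ lies in the lower half plane and $|u+\zeta|^2\geq\frac9{10}(u^2+|\zeta|^2)$. Hence an admissible $w$ satisfies
\begin{equation}\label{cut}
\operatorname{dist}\big(w,\,i[0,\infty)\big)\geq\tfrac12(u^2+|\zeta|^2)^{1/2}\qquad\text{for }\zeta\in\operatorname{supp}B .
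\end{equation}
Choose a smooth function $\vartheta$ on $\bbC$, with bounded derivatives, equal to $0$ within distance $1/8$ of the cut and to $1$ beyond distance $1/4$. Since $B$ is flat at $0$, the function
\[
\tilde B(\zeta,z)=B(\zeta)\,\vartheta(z/|\zeta|)\,z^{-1/3}
\]
is smooth on $\bbC^2$. By \eqref{cut}, along the graph $z=w$ of an admissible function it equals $Bw^{-1/3}$, and it satisfies $\tilde B_{\bar z}=0$ and $3z\tilde B_z=-\tilde B$ there.

For real $\varepsilon$ and admissible $w$ we define
\begin{equation}\label{ans}
\bar L=\frac{w_{\bar\zeta}+\varepsilon\tilde B(\zeta,w)}{\dot w},\qquad m=w\dot w^3 .
\end{equation}
Then
\begin{equation}\label{dbw}
\db w=-\varepsilon\tilde B,\qquad \db\dot w=(\dot{\bar L}-\varepsilon\tilde B_z)\dot w ,
\end{equation}
and so \emph{equation \eqref{k1} holds identically}.

The use of perturbations with shrinking supports goes back to Nirenberg \cite{Ni} and Jacobowitz--Tr\`eves \cite{JT}. The use of branching as an obstruction is modelled on Rosay \cite{Ro}.

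\begin{proposition}\label{non}
Let $w$ be admissible, $\varepsilon\neq0$ and $\omega(0)>0$. Then every $C^3$ CR function $f$ of the structure \eqref{ans} near $0$ has $\dot f(0)=0$. In particular there is no $C^3$ CR embedding near $0$.
\end{proposition}
\begin{proof}
Suppose $\dot f(0)\neq0$, and scale $f$ so that $\dot f(0)=\dot w(0)$. By \eqref{comm}, $\db\dot f=\dot{\bar L}\dot f$. So by \eqref{k1}
\[
v=m/\dot f^3=w(\dot w/\dot f)^3
\]
is a $C^2$ CR function, and $\der v(0)=\der w(0)$. In the same way $G=\dot f/\dot v$ is a $C^1$ CR function.

The map $(\zeta,v)$ embeds a neighborhood of $0$ as a $C^2$ hypersurface $\im z=\psi(\zeta,\re z)$ in $\bbC^2$. Admissibility gives $|\psi(\zeta,0)-\im\zeta|\leq|\zeta|/5$ for small $\zeta$. The Levi form of $\psi-\im z$, evaluated on $\partial$, is $\frac{\omega}{2}(1+\psi_{\re z}^2)\re\dot v>0$. We use Lewy's extension theorem \cite{Le,MP}: a continuous CR function on a strictly pseudoconvex $C^2$ hypersurface extends locally to a holomorphic function on the pseudoconvex side, continuous up to the hypersurface. Thus $G$ extends to
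\[
\mathcal D=\{|\zeta|<r_1,\ |\re z|<r_2,\ \psi(\zeta,\re z)<\im z<r_2\},
\]
where $0<r_1\ll r_2\ll1$. We take the circle $|\zeta|=r_1$ disjoint from all the $\Delta_j$. The set
\[
\Omega=\{|\zeta|<r_1:\ \psi(\zeta,0)<0\}
\]
is one side of a $C^2$ arc through $0$, and it contains every $\Delta_j$ inside that circle.

For $\zeta\in\Omega$ we have $(\zeta,0)\in\mathcal D$, and the slice of $\mathcal D$ over $\zeta$ is still simply connected after removing the cut. On the union of these cut slices define
\[
\Phi(\zeta,z)=\int_0^zt^{1/3}G(\zeta,t)\,\der t .
\]
This function is holomorphic, and $\Phi$, $\Phi_z$ are continuous up to the hypersurface, which over $\Omega$ does not meet the cut. Letting $t\downarrow0$ in $\Phi(\zeta,v+it)$, we find that over $\Omega$, in the sense of distributions,
\[
\db\,\Phi(\zeta,v)=0,\qquad \partial_u\Phi(\zeta,v)=v^{1/3}\dot f=y\dot w,\qquad\text{where }y=v^{1/3}\dot f/\dot w .
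\]
The function $y$ is a continuous nowhere zero cube root of $w$, hence smooth. Since $\dot f/\dot w$ is close to $1$, \eqref{cut} shows that $y=w^{1/3}$ wherever $B\neq0$.

Put $c=\Phi(\zeta,v)-\frac34wy$. Then $\dot c=0$, so $c$ is a continuous function on $\Omega$. By \eqref{dbw},
\[
c_{\bar\zeta}=-y\,\db w=\varepsilon B .
\]
Evaluating $c$ at the point of the fiber where $v=i\psi(\zeta,0)$, we get $c=O(|\psi(\zeta,0)|^{4/3})$. Thus $c$ is holomorphic on the connected open set $\Omega\setminus\bigcup\Delta_j$ and tends to zero along a boundary arc. It therefore vanishes on that set. Stokes' theorem now gives $\varepsilon\int_{\Delta_j}B=0$ for large $j$, a contradiction.
\end{proof}

\subsection{An analytic solution}\label{an}
After the substitution \eqref{ans}, equations \eqref{E} become a system for $(w,q)$ with a parameter $\varepsilon$. We first solve it for $\varepsilon=0$, when it is real analytic.

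The expression $E_1$ is quasilinear of order four, with the same leading part as $\db^2\partial^2\bar w/\dot{\bar w}$. The expression $E_2$ involves $w$ only to order three. The function $w_*=u+\zeta+i|\zeta|^2$ has $L=-i\bar\zeta$, $\sigma=0$ and $m=w_*$, so $(w_*,0)$ satisfies \eqref{E} at the origin. There both $\partial$ and $\partial_u$ are transverse to the plane $u+\re\zeta=0$. Hence \eqref{E} can be solved for the fourth normal derivative of $w$ and the first normal derivative of $q$.

The Cauchy--Kowalewska theorem gives a solution $(w_0,q_0)$ near $0$ with the same Cauchy data as $(w_*,0)$. It has the same 4-jet of $w$ at $0$. So $w_0$ is admissible on small balls, and for this solution
\begin{equation}\label{jet}
L+i\bar\zeta=O(|\zeta|^4+u^4),\qquad \omega(0)=2,\qquad\partial m(0)=1,\qquad \db N(0)=0 .
\end{equation}

\subsection{The linearized equations}
Fix $\varepsilon$ and an admissible $w$, not necessarily a solution. Write a variation of $w$ as $\delta w=\dot w\phi$, and put $\ell=\delta\bar L$ and $s=\delta\sigma$. Varying the first equation in \eqref{dbw} and using the second, we get $\ell=(\db+\dot{\bar L})\phi$. Consequently
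\[
\bar s=(\db-\dot{\bar L})\ell=(\db^2+\bar N)\phi,\qquad \delta m=3m\dot\phi+\dot m\phi ,
\]
\[
\delta(\db^2\sigma)=\db^2s-\ell\,\partial_u\db\sigma-\db(\ell N)=\db^2s-2(\db N)\ell-N\bar s .
\]
In terms of the real function $p=\delta q-\bar Ns-N\bar s$, the linearization of \eqref{E} is therefore
\begin{equation}\label{lin}
\begin{aligned}
0&=(\db^2+\bar N)\phi-\bar s,\\
\delta E_1&=(\db^2+\bar N)s-3m\dot\phi-2(\db N)\db\phi-(\dot m+2\dot{\bar L}\db N)\phi+p,\\
\delta E_2&=\dot p+2\re(\dot{\bar N}s).
\end{aligned}
\end{equation}
The terms $N\bar s$ have cancelled in the second line. The estimates below depend on this cancellation.

\section{Solving the vacuum equations}\label{s5}
\subsection{A class of linear operators}
It is convenient to transplant \eqref{lin} to a closed manifold. Let $\cN$ be the quotient of $\bbC\times\bbR$ by the group of maps
\[
(\zeta,u)\mapsto\big(\zeta+\zeta_0,\ u+u_0-2\im(\bar\zeta_0\zeta)\big),\qquad\zeta_0\in\sqrt\pi\,\bbZ[i],\quad u_0\in2\pi\bbZ .
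\]
This is a circle bundle over a torus. Lebesgue measure and the commuting vector fields $\partial_u$ and $\partial_H=\partial_\zeta+i\bar\zeta\partial_u$ descend to it.

We write $\langle\,,\rangle$ and $\|\cdot\|$ for the Hermitian product and norm of $L^2(\cN)$, and $[\,\cdot\,]_k$ for the $C^k$ norm. The Sobolev norms $\|\cdot\|_k$ are defined by a metric invariant under $\partial_u$. Every function splits into Fourier modes, $v=\sum v_n$ with $\partial_uv_n=inv_n$. It is \emph{even} or \emph{odd} if only even or only odd $n$ occur. Our coefficients will be even and our unknowns odd. On odd functions $\partial_u$ is invertible, and on a small ball parity is no restriction.

Given smooth even functions $\ba=(L',m,b,a_1,\dots,a_7)$, put $\partial=\partial_H-L'\partial_u$ and define $\omega$ by $[\db,\partial]=i\omega\partial_u$. For a pair $X=(\phi,s)$ of odd complex functions let $\cA X=\cA_\ba X=(F_1,F_2)$, where
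\begin{equation}\label{op}
\begin{aligned}
F_1&=\db^2\phi-\bar s+a_1\db\phi+a_2\phi+a_3\partial_u^{-1}\re\phi,\\
F_2&=\db^2s-3m\dot\phi+b\,\db\phi+a_4\phi+a_5\db s+a_6s+\partial_u^{-1}\re(a_7s).
\end{aligned}
\end{equation}
This operator is real linear. Consider its transpose $\cA^t$ for the symmetric pairing
\[
\{X,X'\}=\re\int_\cN(\phi s'+s\phi').
\]
Integration by parts shows that $\cA^t$ is again of the form \eqref{op}, with $(L',m,b)$ replaced by $(L',-m,-b)$. Its other coefficients are polynomials in the 2-jet of $\ba$.

Our standing assumption is
\begin{equation}\label{nd}
\omega>0\quad\text{and}\quad |m|+|\partial m|>0\qquad\text{on }\cN .
\end{equation}

\subsection{The basic inequality}
For $0<h\leq1$ and $R\geq1$ put
\[
Z=h\partial,\quad T=h^2\partial_u,\quad S=T-i,\quad Q=3m/h,\quad\varrho=(R^2+|Q|^2)^{1/2}.
\]
Then
\begin{equation}\label{Z}
[\bar Z,Z]=i\omega T,\qquad[T,Z]=-h\dot L'\,T,\qquad Z^*=-\bar Z+h\dot{\bar L}' .
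\end{equation}
Let $|v|_j$ be the sum of the $L^2$ norms of all words of length at most $j$ in $Z,\bar Z$ applied to $v$. For a quadruple $x=(x_1,\dots,x_4)$ of smooth functions define
\begin{gather*}
g_1=\bar Z^2x_1,\qquad g_2=\bar Z^2x_2-iQx_1,\qquad g_3=Z^2x_3-x_2,\qquad g_4=Z^2x_4-i\bar Qx_3,\\
\cE(x)=|\varrho x_1|_2+|x_2|_2+|x_3|_2+|\varrho^{-1}x_4|_2,\\
\cG(x)=\|\varrho g_1\|+\|g_2\|+\|g_3\|+\|\varrho^{-1}g_4\|+\cE(Sx).
\end{gather*}

\begin{lemma}\label{core}
Assume \eqref{nd}. There are $R$, $C_0$ and $h_0>0$ such that $\cE(x)\leq C_0\,\cG(x)$ for all $x$ and all $h\leq h_0$. These constants depend only on $(L',m)$, and can be kept fixed on a $C^3$ neighborhood of this pair.
\end{lemma}
\begin{proof}
We write $\lesssim$ for inequalities with constants independent of $h$ and of the functions estimated. By \eqref{Z},
\[
\|Zv\|^2-\|\bar Zv\|^2=\langle\omega v,v\rangle+O\big(\|Sv\|\,\|v\|+h|v|_1^2\big).
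\]
For small $h$ this gives
\[
|v|_1\lesssim\|Zv\|+\|Sv\|,\qquad |v|_1\lesssim\|\bar Zv\|+\|v\|+\|Sv\| .
\]
Apply each inequality to $v$, $Zv$ and $\bar Zv$, commute by \eqref{Z}, and use $|v|_1^2\lesssim\|v\|\,|v|_2$. The result is
\begin{equation}\label{sub}
|v|_2\lesssim\|Z^2v\|+|Sv|_1,\qquad|v|_2\lesssim\|\bar Z^2v\|+\|v\|+|Sv|_1 .
\end{equation}

The first and second derivatives of $Q$ and $\varrho$ along $Z,\bar Z,T$ are bounded independently of $h$ and $R$. So conjugating the operators $Z^2,\bar Z^2,S$ in \eqref{sub} by $\varrho^{\pm1}$ costs $O(R^{-1}|v|_1)$. Fix $R$ so large that this error is absorbed. Use the first inequality for $x_3$ and $\varrho^{-1}x_4$, and the second for $\varrho x_1$ and $x_2$. With $\cE=\cE(x)$ and $\cG=\cG(x)$, we get
\begin{equation}\label{red}
\cE\lesssim\cG+\|x_2\|+\|Qx_1\|+\|x_1\| .
\end{equation}

Suppose that $h\leq\theta\leq1$ and $\cG\leq\theta\cE$. It suffices to show that $\cE=0$ when $\theta$ is small. Modulo $O(\theta\cE^2)$, integration by parts gives
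\begin{align*}
\|x_2\|^2&\equiv\langle x_2,Z^2x_3\rangle\equiv\langle\bar Z^2x_2,x_3\rangle\equiv\langle iQx_1,x_3\rangle\\
&=-\langle x_1,i\bar Qx_3\rangle\equiv-\langle x_1,Z^2x_4\rangle\equiv-\langle g_1,x_4\rangle\equiv0 .
\end{align*}
In the second line the weights $\varrho$ and $\varrho^{-1}$ cancel. Hence $\|x_2\|\lesssim\theta^{1/2}\cE$. Next, since $|Qx_1|_2\lesssim|\varrho x_1|_2$,
\[
\|Qx_1\|^2=\langle\bar Z^2x_2-g_2,iQx_1\rangle\lesssim(\|x_2\|+\|g_2\|)\,\cE\lesssim\theta^{1/2}\cE^2 .
\]
Finally $3(\partial m)x_1=Z(Qx_1)-QZx_1$. Pairing this with $(\partial m)x_1$ and integrating the first term by parts, we get $\|(\partial m)x_1\|^2\lesssim\|Qx_1\|\,|x_1|_1$. Also $\|mx_1\|\leq\|Qx_1\|$. So \eqref{nd} yields $\|x_1\|^2\lesssim\theta^{1/4}\cE^2$.

Now \eqref{red} reads $\cE\lesssim\theta^{1/8}\cE$, which forces $\cE=0$ for small $\theta$.
\end{proof}

\subsection{Tame estimates}
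We call $\ba$ \emph{regular} if \eqref{nd} holds and $C_0\sup|b|<1/2$. If $\cA$ has regular coefficients, so does $\cA^t$, because changing the signs of $m$, $x_1$ and $x_4$ does not affect Lemma \ref{core}.

\begin{proposition}\label{tame}
Let $\ba_0$ be regular. For all $\ba$ in a $C^{15}$ neighborhood of $\ba_0$, every odd distribution $X$ with $\cA X$ smooth is smooth, and
\begin{equation}\label{te}
\|X\|_k\leq C_k\big(\|\cA X\|_{k+3}+(1+[\ba]_{k+6})\|X\|_2\big),\qquad k\geq3,
\end{equation}
with $C_k$ independent of $\ba$.
\end{proposition}
\begin{proof}
Put $F=\cA X$.

\emph{Step 1: reduction to derivatives in $u$.} The pair $(\db_H^2,\partial_u^2)$ is an overdetermined elliptic system which commutes with $\partial_u$. The difference $\cA X-\db_H^2X$ consists of first order operators applied to $X$ and $\dot X$, and of terms bounded on every Sobolev space.

For integers $k,t$ let $H^{k,t}$ be the space of odd $X$ with $\partial_u^tX\in H^k$. It is preserved by multiplication by smooth even functions. Elliptic regularity gives
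\begin{equation}\label{ph}
X\in H^{k,t}\ \Longrightarrow\ X\in H^{k+1,t-1}.
\end{equation}
So every mode $X_n$ is smooth, and $X\in H^{2,t}$ for some $t$. For smooth $X$, the elliptic estimate and the Moser product inequality bound $\|X\|_k$ by a constant times
\[
\|F\|_{k-2}+\|\dot X\|_{k-1}+\|X\|_{k-1}+(1+[\ba]_k)\|X\|_2 .
\]
Interpolating the two middle terms, we obtain
\begin{equation}\label{ell}
\|X\|_k\leq C_k\big(\|F\|_{k-2}+\|\partial_u^kX\|+(1+[\ba]_k)\|X\|_2\big).
\end{equation}

\emph{Step 2: frequency cutoffs.} Let $\nu$ be a large integer and $h=\nu^{-1/2}$. Write $v^{[\nu]}$ for the sum of the $v_n$ with $\nu/2\leq|n|\leq2\nu$. For $\chi=\chi(\xi)\in C_c^\infty(-1,1)$ put
\[
P_\chi v=\sum_n\chi\big(h^{3/2}(n-\nu)\big)v_n .
\]
Then
\begin{equation}\label{S}
SP_\chi=ih^{1/2}P_{\xi\chi}.
\end{equation}
For a smooth function $a$ and every integer $K\geq1$ we have
\begin{equation}\label{exp}
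\begin{gathered}
P_\chi(av)=\sum_{j<12}\frac{(-ih^{3/2})^j}{j!}(\partial_u^ja)P_{\chi^{(j)}}v+e,\\
\|e\|\leq C\nu^{-9}[a]_{14}\|v^{[\nu]}\|+C_K[a]_{K+1}\sum_n(\nu+|n|)^{-K}\|v_n\| .
\end{gathered}
\end{equation}
Indeed, $P_\chi$ multiplies the product of $v_n$ and the $l$-th mode of $a$ by $\chi(h^{3/2}(n+l-\nu))$, and that mode is $O([a]_j|l|^{-j})$ for every $j$. For $\nu/2\leq n\leq2\nu$ we apply Taylor's formula in $l$. For the other $n$ the sum over $j$ vanishes, and only $|l|\gtrsim\nu+|n|$ contribute.

Write a differential operator $Y$ in the frame $\partial_H,\db_H,\partial_u$, which commutes with $P_\chi$. Then \eqref{exp} gives the same expansion for $P_\chi Y$, with $\partial_u^ja$ replaced by $Y^{(j)}=(\operatorname{ad}\partial_u)^jY$. With $*$ denoting bounded coefficients, \eqref{comm} shows that
\begin{equation}\label{ad}
\begin{gathered}
\db^{(j)}=*\,\partial_u\quad(j\geq1),\qquad(\db^2)^{(1)}=*\,\db\partial_u+*\,\partial_u,\\
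(\db^2)^{(j)}=*\,\db\partial_u+*\,\partial_u+*\,\partial_u^2\quad(j\geq2).
\end{gathered}
\end{equation}

\emph{Step 3: the estimate at frequency $\nu$.} We apply Lemma \ref{core} to
\[
x^\chi=\big(h^3P_\chi\phi,\ h^2P_\chi s,\ P_\chi\bar\phi,\ h^{-1}P_\chi\bar s\big).
\]
Expand $h^5P_\chi F_1$, $h^4P_\chi F_2$, $h^2P_\chi\bar F_1$ and $hP_\chi\bar F_2$ by \eqref{exp}. Their main terms are, respectively,
\[
\bar Z^2x_1,\qquad\bar Z^2x_2-QTx_1+b\bar Zx_1,\qquad Z^2x_3-x_2,\qquad Z^2x_4-\bar QTx_3+\bar bZx_3 .
\]
We measure the four expressions in $L^2$ with the weights $\varrho,1,1,\varrho^{-1}$, noting that $1\leq\varrho\lesssim h^{-1}$. Let $\cE'$ be the sum of $\cE(x^{\chi'})$ over the cutoffs $\chi'=\xi^l\chi^{(j)}$ with $l\leq2$ and $j<12$. The differences between the four expressions and $g_1,\dots,g_4$ are accounted for as follows.
\begin{itemize}
\item The two terms containing $b$ contribute at most $\sup|b|\,\cE(x^\chi)$ together.
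\item By \eqref{S}, replacing $T$ by $i$ costs $O(h^{1/2}\cE')$. Likewise $\cE(Sx^\chi)\leq h^{1/2}\cE'$.
\item By \eqref{ad}, the terms with $j\geq1$ that come from $\bar Z^2$, $QT$ and $b\bar Z$ are $h^{1/2}$ times bounded combinations of $\bar ZT$, $\bar Z$, $T$, $T^2$, acting on the same component of $x^{\chi^{(j)}}$. They are $O(h^{1/2}\cE')$. The same holds in the conjugate equations, with $Z$ in place of $\bar Z$.
\item The terms containing $a_1,a_2,a_4,a_5,a_6$ are $O(h\cE')$.
\item The term $\bar s$ of $F_1$ contributes $h^6x_4$ to the first expression. This is $O(h^4\cE')$.
\item On the range of $P_{\chi'}$ the operator $\partial_u^{-1}$ has norm $O(h^2)$. Moreover $\|P_{\chi'}\phi\|+\|P_{\chi'}\bar\phi\|\lesssim h^{-3}\cE'$ and $\|P_{\chi'}s\|+\|P_{\chi'}\bar s\|\lesssim h^{-2}\cE'$. So the terms containing $a_3$ or $a_7$ contribute $O(h^3\cE')$, $O(h^4\cE')$, $O(h\cE')$ and $O(h\cE')$ to the four expressions.
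\item The remainders $e$, and the four expressions themselves, are $O(\mathcal R)$, where
\[
\mathcal R=\|F^{[\nu]}\|+\nu^{-9}\|X^{[\nu]}\|_2+C_K(1+[\ba]_{K+2})\sum_n(\nu+|n|)^{-K}\|X_n\|_2 .
\]
\end{itemize}
Since $\ba$ is regular, the first item is absorbed, and Lemma \ref{core} gives
\[
\cE(x^\chi)\lesssim\mathcal R+h^{1/2}\cE' .
\]
This holds for every cutoff, so we may apply it again to each term of $\cE'$. After $38$ steps we use the crude bound $\cE(x^{\chi'})\lesssim h^{-1}\|X^{[\nu]}\|_2$, and obtain $\cE(x^\chi)\lesssim\mathcal R$. Choosing $\chi(0)=1$, we conclude that
\begin{equation}\label{mode}
\|X_\nu\|+\|X_{-\nu}\|\lesssim\nu^{3/2}\,\mathcal R .
\end{equation}

\emph{Step 4: conclusion.} If $X\in H^{2,t}$, then \eqref{mode} with $K$ large gives $\|X_{\pm\nu}\|=O(\nu^{-t-15/2})$. Thus $X\in H^{0,t+6}$, and $X\in H^{2,t+4}$ by \eqref{ph}. Iterating, and using \eqref{ph} again, we see that $X$ is smooth.

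With $K=k+4$, inequality \eqref{mode} gives
\[
\nu^{k+1}\|X_{\pm\nu}\|\leq C_k\big(\|F\|_{k+3}+\|X\|_{k-1}+(1+[\ba]_{k+6})\|X\|_2\big).
\]
For bounded $\nu$ this is trivially true. Hence $\|\partial_u^kX\|$ obeys a bound of the same form. Inserting it in \eqref{ell} and interpolating $\|X\|_{k-1}$, we obtain \eqref{te}.
\end{proof}

\subsection{A local right inverse}
We use Hamilton's terminology and two of his theorems \cite{Ha}.
\begin{itemize}
\item[(H1)] If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and tame, then the family of inverses is smooth tame (Theorem II.3.1.1).
\item[(H2)] A smooth tame map between open subsets of tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses (Theorem III.1.1.3).
\end{itemize}

Let $\ba_0$ be regular. By \eqref{te} and Rellich's theorem, the kernels $\mathcal K$ of $\cA_{\ba_0}$ and $\mathcal K'$ of $\cA^t_{\ba_0}$ are finite dimensional spaces of smooth pairs. Consider the elements of $\mathcal K'$ supported in the union of $\bar U$ and its translate by $u\mapsto u+\pi$. As the ball $U$ shrinks, these subspaces decrease and have zero intersection. So they are zero for all small $U$.

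For such a $U$ there are smooth odd pairs $Y_j$ which \emph{vanish on $U$} and are dual, under $\{\,,\}$, to a basis of $\mathcal K'$. Choose also smooth odd pairs $Y'_i$ dual to a basis of $\mathcal K$. For a real vector $t=(t_j)$ put
\[
\cB_\ba(X,t)=\Big(\cA_\ba X+\sum t_jY_j,\ \big(\{X,Y_i'\}\big)_i\Big).
\]
The map $\cB_{\ba_0}$ is injective: on its kernel, pairing with $\mathcal K'$ gives $t=0$, so $X\in\mathcal K$, and then $X=0$. Its transpose has the same form and is injective for the same reason.

We claim that on a $C^{17}$ neighborhood of $\ba_0$
\begin{equation}\label{low}
\|X\|_2+|t|\leq C\|\cB_\ba(X,t)\|_6 ,
\end{equation}
and likewise for $\cB_\ba^t$. If not, there are coefficients converging to $\ba_0$ and pairs with $\|X\|_2+|t|=1$ whose images tend to zero in $\|\cdot\|_6$. By \eqref{te} these $X$ are bounded in $H^3$. A subsequence converges in $H^2$, and the limit is a nonzero element of the kernel of $\cB_{\ba_0}$, smooth by Proposition \ref{tame}. This is impossible. The same argument applies to the transpose.

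By \eqref{low} for $\cB^t_\ba$ and the Hahn--Banach theorem, every smooth right hand side has a distributional preimage under $\cB_\ba$. It is smooth by Proposition \ref{tame}. So $\cB_\ba$ is bijective on smooth data. Its inverse satisfies tame estimates by \eqref{te} and \eqref{low}. It is continuous in $\ba$, because $\cB_\ba^{-1}-\cB_{\ba'}^{-1}=\cB_\ba^{-1}(\cB_{\ba'}-\cB_\ba)\cB_{\ba'}^{-1}$. By (H1) it is smooth tame. Taking for $V_\ba F$ the first component of $\cB_\ba^{-1}(F,0)$, we have proved the following.

\begin{proposition}\label{right}
Let $\ba_0$ be regular and let $U$ be a sufficiently small ball about $0$. For $\ba$ near $\ba_0$ there is a smooth tame family of linear maps $V_\ba$ on smooth odd pairs such that $\cA_\ba V_\ba F=F$ on $\bar U$.
\end{proposition}

\subsection{The Ricci flat lift}
We now prove Theorem \ref{B}. In view of \eqref{lin}, we attach to each $(\varepsilon,w)$ the coefficients
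\begin{equation}\label{coef}
\begin{gathered}
L'=L+i\bar\zeta,\qquad m=w\dot w^3,\qquad b=-2\db N,\qquad a_1=a_3=a_5=0,\\
a_2=a_6=\bar N,\qquad a_4=-\dot m-2\dot{\bar L}\db N,\qquad a_7=-2\dot{\bar N}.
\end{gathered}
\end{equation}

First we extend the germs at $0$ of the coefficients of $(0,w_0)$ to a regular $\ba_0$ on $\cN$. We work on the quotient by $u\mapsto u+\pi$, so that the extensions are even, and we use \eqref{jet}.
\begin{itemize}
\item Cutting off $L'$ in a small ball makes it $C^1$ small, so that $\omega>0$ everywhere.
\item The conditions $m=\partial m=0$ have real codimension four in the space of 1-jets, and they fail at $0$. Since $\dim\cN=3$, Thom's transversality theorem gives an extension of the germ $m$ satisfying \eqref{nd}.
\item The constant $C_0$ is now fixed. Since $b(0)=0$, we can cut off $b$ so that $C_0\sup|b|<1/2$. The $a_j$ are extended arbitrarily.
\end{itemize}
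Choose $U$ so small that Proposition \ref{right} applies, $w_0$ is admissible, and $\ba_0$ agrees on $\bar U$ with the coefficients of $(0,w_0)$.

Next we invert the linearization $\mathcal L$ of $E=(E_1,E_2)$ with respect to $(w,q)$. Seeley's operator \cite{Se}, followed by a cutoff and symmetrization, extends functions from $\bar U$ to even or to odd functions on $\cN$. It is linear, real, and bounded in each $C^k$ norm. For $(\varepsilon,w)$ near $(0,w_0)$ with $w(0)=0$, we extend the difference between \eqref{coef} and $\ba_0|_{\bar U}$ evenly and add it to $\ba_0$. This gives a smooth tame map $(\varepsilon,w)\mapsto\ba$. Given a complex $f_1$ and a real $f_2$ on $\bar U$, extend them to odd functions and put
\[
(\phi,s)=V_\ba\big(0,\ f_1-\partial_u^{-1}f_2\big),\qquad p=\partial_u^{-1}\big(f_2+\re(a_7s)\big).
\]
By \eqref{lin}, the variations $\delta w=\dot w\phi$ and $\delta q=p+2\re(\bar Ns)$ satisfy $\mathcal L(\delta w,\delta q)=(f_1,f_2)$ on $\bar U$. This defines a smooth tame family $\mathcal V$ of right inverses of $\mathcal L$.

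We must also arrange that $\delta w(0)=0$. For $\varepsilon=0$ the system \eqref{E} is invariant under translations of $\zeta$. So the derivatives $e_1,e_2$ of $(w_0,q_0)$ with respect to $\re\zeta$ and $\im\zeta$ are annihilated by $\mathcal L$ at $(0,w_0)$. Their first components take the values $1$ and $i$ at the origin. For nearby $(\varepsilon,w)$ the pairs $e_j-\mathcal V\mathcal Le_j$ lie in $\ker\mathcal L$, and the values of their first components at the origin still form a real basis of $\bbC$. Subtracting the appropriate combination of them from $\mathcal V(f_1,f_2)$, we obtain a smooth tame family of right inverses with $\delta w(0)=0$.

The pairs $(w,q)\in C^\infty(\bar U,\bbC\times\bbR)$ with $w(0)=0$ form a tame Fr\'echet space. The map
\[
(\varepsilon,w,q)\mapsto\big(\varepsilon,E(\varepsilon,w,q)\big)
\]
is smooth tame near $(0,w_0,q_0)$, since $E$ is a nonlinear differential operator with smooth coefficients. Its derivative is triangular, so by the above it has a smooth tame family of right inverses. By (H2), for every small $\varepsilon\neq0$ there is a solution $(w,q)$ of \eqref{E} close to $(w_0,q_0)$. In particular $w$ is admissible, $\omega>0$ and $\partial m(0)\neq0$. Equation \eqref{k1} holds by construction, so the metric \eqref{metric} is Ricci flat.

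It remains to check the three assertions of the theorem. The scalar $\Psi_2$ vanishes exactly over the smooth curve $\gamma=\{w=0\}$. In the notation of Section \ref{s3}, the Bianchi identities on the geodesic over $0$ give
\[
D\Psi_2=\delta\Psi_2=0,\qquad \bar\delta\Psi_2=D\Psi_3-2(\rho-\epsilon)\Psi_3 .
\]
If $\Psi_3$ vanished along this geodesic, then $\der\Psi_2$ would annihilate $k^\perp$ there, contrary to $\partial m(0)\neq0$. So $\Psi_3\neq0$ at some point of it. We shrink $M$ and the range of $r$ around this point until $\Psi_3\neq0$ and $2\Psi_3^2\neq3\Psi_2\Psi_4$ everywhere. The type is then $III$ over $\gamma$ and $II$ elsewhere. This proves (i).

Off $\gamma$ the structure is embeddable by Theorem \ref{A}. By \eqref{cut}, $B$ vanishes near each point of $\gamma\setminus\{0\}$, so $(\zeta,w)$ is a CR embedding there. At the origin Proposition \ref{non} applies. This proves (ii). Assertion (iii) follows from (ii) and Lemma \ref{jac}, and Theorem \ref{B} is proved.

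\begin{thebibliography}{99}
\bibitem{Cu} S. N. Curry, \emph{A smooth counterexample to the Trautman conjecture}, arXiv:2609.03198.
\bibitem{DKS} G. C. Debney, R. P. Kerr, A. Schild, \emph{Solutions of the Einstein and Einstein--Maxwell equations}, J. Math. Phys. \textbf{10} (1969), 1842--1854.
\bibitem{Ga} M. Ganji, \emph{Smooth quasi-Einstein lifts of locally embeddable three-dimensional CR manifolds}, arXiv:2610.24455.
\bibitem{GS} M. Ganji, G. Schmalz, \emph{On a criterion for local embeddability of 3-dimensional CR-structures}, arXiv:1803.01535.
\bibitem{Ha} R. S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.
\bibitem{HLN} C. D. Hill, J. Lewandowski, P. Nurowski, \emph{Einstein's equations and the embedding of 3-dimensional CR manifolds}, Indiana Univ. Math. J. \textbf{57} (2008), 3131--3176; arXiv:0709.3660.
\bibitem{Ja} H. Jacobowitz, \emph{The canonical bundle and realizable CR hypersurfaces}, Pacific J. Math. \textbf{127} (1987), 91--101.
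\bibitem{JT} H. Jacobowitz, F. Tr\`eves, \emph{Non-realizable CR structures}, Invent. Math. \textbf{66} (1982), 231--249.
\bibitem{Ke} R. P. Kerr, \emph{Discovering the Kerr and Kerr--Schild metrics}, arXiv:0706.1109.
\bibitem{LNT} J. Lewandowski, P. Nurowski, J. Tafel, \emph{Einstein's equations and realizability of CR manifolds}, Class. Quantum Grav. \textbf{7} (1990), L241--L246.
\bibitem{Le} H. Lewy, \emph{On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables}, Ann. of Math. \textbf{64} (1956), 514--522.
\bibitem{MP} J. Merker, E. Porten, \emph{Holomorphic extension of CR functions, envelopes of holomorphy, and removable singularities}, Int. Math. Res. Surv. (2006), Art. ID 28925.
\bibitem{NP} E. T. Newman, R. Penrose, \emph{An approach to gravitational radiation by a method of spin coefficients}, J. Math. Phys. \textbf{3} (1962), 566--578.
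\bibitem{Ni} L. Nirenberg, \emph{On a question of Hans Lewy}, Russian Math. Surveys \textbf{29} (1974), 251--262.
\bibitem{Ro} J.-P. Rosay, \emph{New examples of non-locally embeddable CR structures (with no non-constant CR distributions)}, Ann. Inst. Fourier \textbf{39} (1989), 811--823.
\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.
\bibitem{ES} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press, 2003.
\bibitem{Ta} J. Tafel, \emph{On the Robinson theorem and shearfree geodesic null congruences}, Lett. Math. Phys. \textbf{10} (1985), 33--39.
\bibitem{TC} A. Taghavi-Chabert, \emph{Perturbations of Fefferman spaces over CR three-manifolds}, arXiv:2303.07328.
\bibitem{ZF} X. Zhang, D. Finley, \emph{Lower-order ODEs to determine new twisting type N Einstein spaces via CR geometry}, arXiv:1112.5481.
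\end{thebibliography}
\end{document}
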